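\documentclass[aps,prd,nofootinbib,amssymb,notitlepage,eqsecnum]{revtex4-1}
\usepackage{amsmath,amsfonts}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\title{A sharp mass limit for scalarized neutron stars
and its saturation by symmetry restoration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the causal limit on the mass of neutron stars (NSs) to scalar-tensor theories with an arbitrary conformal factor $A(\phi)$ and an arbitrary potential $V(\phi)\geq0$. If the density and pressure satisfy $\varepsilon-p\geq\varepsilon_0$ in a core of radius $r_0$, a static spherical star of radius $r_s$ obeys $M\leq\kappa\,(r_s/r_0)^2[\min(A^4\varepsilon_0+2V)]^{-1/2}$, where $\kappa\simeq0.0851$ is the same constant as in General Relativity (GR). Scalar gradients and the scalar energy outside the star are kept exactly. We show that the limit is saturated by the symmetry restoration proposed by Minamitsuji and Tsujikawa. We prove that scalarized stars exist for all parameters of their model when $\varepsilon>3p$, and we find the exact mass in the limit of complete restoration. With their coupling, laboratory tests allow the mass limit to rise by less than about $0.5\,\%$. With a periodic coupling, weak gravitational objects obey GR exactly, while the NS mass can be multiplied by a factor arbitrarily close to $A_{\min}^{-2}$. For stars with thin crusts, no theory in this class can raise the causal limit by a larger factor.
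\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Pulsar timing and gravitational waves have made the masses of neutron stars (NSs) a probe of gravity in the strong field regime \cite{Demorest,GW170817}. In General Relativity (GR), causality limits these masses without knowledge of the equation of state (EOS) in the core \cite{RR,Hartle}. If the sound speed does not exceed unity, the difference $\varepsilon-p$ between density and pressure cannot fall below its value $\varepsilon_0$ at the edge of the core. When the crust is neglected, the extremal EOS is $\varepsilon=p+\varepsilon_0$ \cite{KSF}. In units $G=c=1$, its maximum mass is \cite{LP}
\be
\frac{\kappa}{\sqrt{\varepsilon_0}}
=4.09\,M_\odot\left(\frac{150~{\rm MeV/fm}^3}{\varepsilon_0}\right)^{1/2},
\qquad \kappa\simeq0.0851\,.
\label{GRlimit}
\ee
A recent treatment of this extremal problem and of several extensions is given in Ref.~\cite{Causal}.

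A nonminimally coupled scalar field can change the structure of NSs. In the model of Damour and Esposito-Far\`ese \cite{DEF}, this happens through a tachyonic instability, which also drives cosmological solutions away from GR \cite{DN}. One remedy is to give the field a mass \cite{CSY}. Minamitsuji and Tsujikawa \cite{MT} proposed another, related to the symmetron \cite{HK}. In their model the field sits in a symmetry-breaking vacuum far from the star, and a positive nonminimal coupling pulls it toward the symmetric point inside. They constructed such stars numerically for one EOS and reported masses lower than in GR by up to $15\,\%$.

Much larger effects of the opposite sign are known in other models. Morisaki and Suyama \cite{MS} found, numerically and in a thin-shell approximation, that a heavy scalar field can support masses beyond the causal limit of GR. Balkin {\it et al.}~\cite{Balkin} traced this effect to a new ground state of matter. They studied it, mainly for a free Fermi gas and with negligible gradients, in a class of models that includes the axions of Ref.~\cite{HH}. For the massless theory, Sotani and Kokkotas \cite{SK} obtained numerical fits to the maximum mass, and Tsuchida {\it et al.}~\cite{TKW} derived a Buchdahl-type bound on the compactness.

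To our knowledge, no counterpart of Eq.~(\ref{GRlimit}) has been proved for general couplings and potentials. The scalar field cannot simply be absorbed into the EOS. Its stress is anisotropic and differs from star to star \cite{Kuan}, and part of its energy lies outside the surface, where the density has no positive lower bound.

In this paper, we derive such a limit from the exact field equations. For any conformal factor $A(\phi)$ and potential $V(\phi)\geq0$, a star of radius $r_s$ with $\varepsilon-p\geq\varepsilon_0>0$ in the region $r\leq r_0$ has the Arnowitt-Deser-Misner (ADM) mass
\be
M\leq\left(\frac{r_s}{r_0}\right)^2M_*\,,\qquad
M_*\equiv\frac{\kappa}{\sqrt{\rho_*}}\,,\qquad
\rho_*\equiv\min_{r\leq r_0}\left(A^4\varepsilon_0+2V\right).
\label{main}
\ee
Neither stability nor a monotonic density is assumed. The factor $(r_s/r_0)^2$ accounts for an arbitrary crust, and it equals 1 in the idealization used in Eq.~(\ref{GRlimit}). We then prove the existence of symmetry-restored stars with full backreaction, and show that they come arbitrarily close to equality in Eq.~(\ref{main}). This can be realized without a fifth force around ordinary bodies.

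The plan of the paper is the following. Sec.~\ref{modelsec} introduces the models and the equations of stellar structure. Sec.~\ref{weaksec} deals with local tests of gravity. In Sec.~\ref{boundsec} we prove Eq.~(\ref{main}). In Sec.~\ref{nssec} we construct NS solutions and show that the limit is sharp. We conclude in Sec.~\ref{consec}.

\section{Models with symmetry restoration}
\label{modelsec}

We work with the Einstein-frame action
\be
{\cal S}=\int\rd^4x\sqrt{-g}\left[\frac{R}{16\pi}
-\frac12\nabla^\mu\phi\nabla_\mu\phi-V(\phi)\right]
+{\cal S}_m\left(A^2(\phi)g_{\mu\nu},\Psi_m\right),
\label{action}
\ee
where $A>0$ and $V\geq0$. In the vacuum far from the star we have $V=0$ and normalize $A=1$. For a massive field, $G=1$ is then the Newton constant measured at large distances, and $M$ is the Keplerian mass.

The model of Ref.~\cite{MT} is defined in the Jordan frame by the coupling $\Mpl^2FR/2$ with $F={\rm e}^{-\beta f_B^2\theta^2/(2\Mpl^2)}$ and the potential $m_\phi^2f_B^2(1+\cos\theta)$, where $\theta$ is the field in units of $f_B$. Let $F_v$ be the value of $F$ in the vacuum $\theta=\pi$. Setting $A^2=F_v/F$, $8\pi G=1/(\Mpl^2F_v)$, and $\phi=f\theta$ with $f=\sqrt{F_v}f_B$, we obtain Eq.~(\ref{action}) with
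\be
\text{Model I:}\qquad
\ln A=-\Delta\left(1-\frac{\theta^2}{\pi^2}\right),\qquad
V=B\,\frac{A^4}{A_0^4}\cos^2\frac{\theta}{2}\,.
\ee
Here $\Delta=\beta\pi^2f_B^2/(4\Mpl^2)$, $A_0={\rm e}^{-\Delta}$, and $B=2m_\phi^2f_B^2A_0^4$. We also consider a coupling that shares the periodicity of the potential, as in the axion models of Refs.~\cite{HH,Balkin}:
\be
\text{Model II:}\qquad
\ln A=-\Delta\cos^2\frac{\theta}{2}\,,\qquad
V=B\cos^2\frac{\theta}{2}+C\sin^2\theta\,.
\ee
We take $\Delta,B,f>0$ and $C\geq0$. The term with $C$ will be needed only for cores with $\varepsilon\leq3p$. In both models, $A$ increases from $A_0$ at the symmetric point $\theta=0$ to 1 at $\theta=\pi$.

The static and spherically symmetric line element is
\be
\rd s^2=-{\rm e}^{2\nu(r)}\rd t^2+\frac{\rd r^2}{y^2(r)}
+r^2\left(\rd\vartheta^2+\sin^2\vartheta\,\rd\varphi^2\right),
\qquad y=\sqrt{1-\frac{2m(r)}{r}}\,.
\ee
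All radii below refer to this metric. Matter is a perfect fluid with Jordan-frame density $\varepsilon\geq0$ and pressure $p\geq0$, and we write $\tau=\varepsilon-3p$. With a prime denoting $\rd/\rd r$, the gradient energy, total density, and total radial pressure are
\be
K=\frac12y^2\phi'^2\,,\qquad
\rho=A^4\varepsilon+K+V\,,\qquad
P=A^4p+K-V\,.
\label{rhoP}
\ee
The gravitational equations and the conservation law read
\be
m'=4\pi r^2\rho\,,\qquad
\nu'=\frac{m+4\pi r^3P}{r^2y^2}\,,\qquad
P'=-(\rho+P)\nu'-\frac{4K}{r}\,.
\label{TOV}
\ee
The last of these follows from the scalar and fluid equations
\be
\frac{y}{r^2{\rm e}^{\nu}}\left(r^2{\rm e}^\nu y\phi'\right)'
=V_{,\phi}+\alpha A^4\tau\,,\qquad
p'=-(\varepsilon+p)(\nu+\ln A)'\,,
\label{scalar}
\ee
where $\alpha=(\ln A)_{,\phi}$.

By a star we mean a solution with a regular center, $y>0$ everywhere, finite $M=m(\infty)$, and no fluid beyond a finite radius $r_s$. The functions $p$ and $\phi'$ are continuous, and $\varepsilon$ is piecewise continuous.

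\section{Weak gravitational objects}
\label{weaksec}

Around the vacuum, the scalar field mediates a Yukawa force whose strength relative to gravity is $\alpha_{\rm f}=\alpha_v^2/(4\pi)$, where $\alpha_v$ is the vacuum value of $\alpha$. In Model I,
\be
\alpha_{\rm f}=\frac12\left(\frac{\beta\pi f_B}{\Mpl}\right)^2=2\beta\Delta\,.
\ee
For the range $m_\phi^{-1}={\cal O}(10~{\rm km})$, laboratory experiments require $\alpha_{\rm f}<10^{-3}$ \cite{MT,Adelberger}. The NS solutions of Ref.~\cite{MT} were computed at the weaker Solar-system limit $\beta\pi f_B/\Mpl=0.3$. This gives $\alpha_{\rm f}=0.045$, which the laboratory bound excludes.

Part of the mass deficit reported there also has a simple origin. The comparison was made with GR at the Newton constant $1/(8\pi\Mpl^2)$, whereas the constant measured at large distances is larger by $1/F_v={\rm e}^{2\Delta}$. At fixed central density, stellar lengths scale as $G^{-1/2}$. Even a field frozen at $\theta=\pi$ would therefore reduce the radius, and the mass as defined in Ref.~\cite{MT}, by the factor ${\rm e}^{-\Delta}$. For $\beta=0.3$ we have $1-{\rm e}^{-\Delta}=0.072$, which matches the $7\,\%$ deficit found at high densities.

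In Model II we have $\alpha_v=0$. Every solution of GR, together with $\theta=\pi$, is then an exact solution. The scalar perturbation decouples at linear order and obeys
\be
\left(\Box-m_{\rm eff}^2\right)\delta\theta=0\,,\qquad
m_{\rm eff}^2=\frac{B+4C-\Delta\,\tau}{2f^2}\,.
\ee
Bodies with $\tau<B/\Delta$ have no tachyonic mass and exert no fifth force, so the post-Newtonian parameters are those of GR. This holds for every $f$ and $\Delta$.

For $C=0$, such a body admits no other static profile with $0<\theta<2\pi$ and $\theta\to\pi$ at infinity. Indeed, the scalar equation is $2f^2\Box\theta=-(B-\Delta A^4\tau)\sin\theta$ with $A\leq1$, which forbids a minimum below $\pi$ and a maximum above $\pi$.

\section{Upper limit on the mass}
\label{boundsec}

In this section $A>0$ and $V\geq0$ are arbitrary. We use only Eqs.~(\ref{rhoP}) and (\ref{TOV}) with $K\geq0$, so the proof also applies to several scalar fields with a positive kinetic metric. We define $\kappa$ as the supremum of $M\sqrt{\varepsilon_0}$ over the GR stars with $\varepsilon=p+\varepsilon_0$. Its numerical value plays no role in the argument.

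The gradient energy cancels in $\rho-P$, so the core satisfies
\be
\rho-P=A^4(\varepsilon-p)+2V\geq\rho_*\qquad{\rm for}\quad r\leq r_0\,.
\label{core}
\ee
We will construct a function $\cM(r)$ that bounds $M$ at the surface, grows at most as $r^2$, and is bounded by $M_*$ at $r=r_0$.

\subsection{Basic identities}

Equations (\ref{TOV}) give
\be
(\nu-\ln y)'=\frac{4\pi r(\rho+P)}{y^2}\geq0\,,\qquad
\left(\frac{{\rm e}^\nu P}{y}\right)'
=-\frac{{\rm e}^\nu}{y}\left[\frac{(\rho+P)m}{r^2y^2}+\frac{4K}{r}\right]\leq0\,.
\label{Pmono}
\ee
Outside the star $|P|\leq\rho$, and $r^2\rho$ is integrable. Hence ${\rm e}^\nu/y$ has a finite limit, and the monotonic function ${\rm e}^\nu P/y$ tends to 0. It follows that $P\geq0$ everywhere, and Eq.~(\ref{core}) gives $P(0)>0$. Then $\nu'\geq0$ and $P'\leq0$. Since $P$ is monotonic and $r^2P$ is integrable, we also have $r^3P\to0$.

We use a variable that goes back to Bondi \cite{Bondi} (see also Ref.~\cite{KS}):
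\be
W=y+q\,,\qquad q=yr\nu'=\frac{1-y^2+\Pi}{2y}\,,\qquad \Pi=8\pi r^2P\,.
\label{Wdef}
\ee
It satisfies $W^2-1=q^2+\Pi$. For $r>0$ we can therefore write
\be
W=\cosh s\,,\qquad q=x\sinh s\,,\qquad s>0\,,\quad 0<x\leq1\,,
\ee
and $y=W-q\geq{\rm e}^{-s}$.

{}From Eqs.~(\ref{TOV}) we have $2ryy'=1-y^2-8\pi r^2\rho$ and $r\Pi'=2\Pi-(8\pi r^2\rho+\Pi)q/y-32\pi r^2K$. On differentiating $2yW=1+y^2+\Pi$, the density drops out:
\be
ryW'=\Pi-q^2-16\pi r^2K\,.
\label{Weq}
\ee
Consequently
\be
rW'\leq\Phi(y,W)\equiv\frac{\Pi-q^2}{y}=4W-\frac{1+W^2}{y}-2y\,,
\label{Phi}
\ee
with equality when $K=0$. For $0<y\leq1<W$, the function $\Phi$ is strictly increasing and concave in $y$. In particular,
\be
rW'\leq\Phi(1,W)=(W-1)(3-W)\,.
\label{Wmax}
\ee
Since $W(0)=1$, we recover Bondi's inequality $W<3$. Thus
\be
s<2\,,\qquad y>{\rm e}^{-2}\,.
\label{apriori}
\ee
The derivation of Eq.~(\ref{apriori}) is valid on any central ball where $P\geq0$.

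\subsection{Scalar field outside the star}

In a region without fluid, consider
\be
\cJ=rq\,{\rm e}^{-xs}=rq\exp\left(-\frac{qs}{\sinh s}\right).
\ee
For $V=0$ this is the mass of the exterior solution of Refs.~\cite{Just,JNW}, which enters the matching formula of Ref.~\cite{DEF}. We show that $\cJ$ is nonincreasing for every $V\geq0$.

Put $v=8\pi r^2V$. Substituting $K=P+V$ and $\rho=P+2V$, we find
\be
ryW'=-\sinh^2s-2v\,,\qquad ryq'=-qW-v\,.
\ee
Let $\gamma=s/\sinh s$ and $\ell=s\coth s-1$, so that $\gamma W=1+\ell$ and $\rd\gamma/\rd W=-\ell/\sinh^2s$. Then
\begin{align}
ry\,\frac{\cJ'}{\cJ}
&=y-W-\frac{v}{q}+\gamma(qW+v)-\frac{q\ell}{\sinh^2s}\left(\sinh^2s+2v\right)
\nonumber\\
&=-\frac{v}{\sinh s}\left(\frac1x+2x\ell-s\right).
\label{Jmono}
\end{align}
For $s<2$ we have $s\cosh s-\sinh s\geq s^3/3$ and $\sinh s\leq2s$, so $\ell\geq s^2/6$. Hence $1/x+2x\ell\geq2\sqrt{2\ell}>s$, and $\cJ'\leq0$.

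At infinity, $rq=(m+4\pi r^3P)/y\to M$ and $s\to0$. This gives $M\leq\cJ(r_s)$. We now maximize $\cJ$ over $x$ at fixed $r$ and $s$, and define
\be
\cM(r)=r\psi(s)\,,\qquad
\psi(s)=\max_{0<x\leq1}x{\rm e}^{-xs}\sinh s=
\begin{cases}
{\rm e}^{-s}\sinh s & (s\leq1)\,,\\
\sinh s/({\rm e}s) & (s\geq1)\,.
\end{cases}
\ee
The function $\cM$ depends only on $r$ and $W$, and $M\leq\cM(r_s)$.

\subsection{Crust}

The function $\psi$ is continuously differentiable, and
\be
\frac{r\cM'}{\cM}=1+\lambda\,rW'\,,\qquad
\lambda=
\begin{cases}
{\rm e}^{-s}/\sinh^2s & (s\leq1)\,,\\
(\coth s-1/s)/\sinh s & (s\geq1)\,.
\end{cases}
\label{Mder}
\ee
For $s\geq1$, the inequality $\coth s-1/s\leq s/3$ gives
\be
0<\lambda\leq\frac{1}{3\sinh1}<0.284\,.
\label{lam}
\ee

We insert Eq.~(\ref{Wmax}) into Eq.~(\ref{Mder}). For $s\leq1$ we have $\lambda(W-1)(3-W)={\rm e}^{-s}(3-W)/(1+W)\leq1$. For $s\geq1$ the same product is below 1 by Eq.~(\ref{lam}), because $(W-1)(3-W)\leq1$. Therefore $r\cM'\leq2\cM$, and
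\be
M\leq\cM(r_s)\leq\left(\frac{r_s}{r}\right)^2\cM(r)
\qquad{\rm for}\quad 0<r\leq r_s\,.
\label{crust}
\ee

\subsection{Reference stars in GR}
\label{refsec}

We next show that a GR star with nonincreasing density and $0\leq P\leq\rho$ satisfies the reverse inequality
\be
\cM(r)\leq M\qquad\text{for all } r\,.
\label{GRlemma}
\ee
At large $r$ we have $y={\rm e}^{-s}$ and $\cM=M$, so it is enough to prove $1+\lambda\Phi\geq0$. For $s\leq1$ this follows from $y\geq{\rm e}^{-s}$ and
\be
\Phi({\rm e}^{-s},W)=-{\rm e}^s\sinh^2s=-1/\lambda\,.
\label{Phiz}
\ee

For $s>1$ we need a better lower bound on $y$. In the spirit of Refs.~\cite{Buchdahl,Bondi}, we use a quantity that is constant in a star of uniform density:
\be
I=y+d\,,\qquad d=\frac{1-y^2}{q}\,.
\ee
Let $2\zeta=3(1-y^2)-8\pi r^2\rho$, which is nonnegative because $\rho$ is nonincreasing. Then $ryy'=\zeta-(1-y^2)$ and $ryq'=2qy-q^2-\zeta$, so that
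\be
ryI'=\frac{\zeta\,(q^2-\Pi)}{q^2}\,.
\ee
Since $0\leq\Pi\leq3(1-y^2)$, Eq.~(\ref{Wdef}) gives $y/2\leq d\leq2y$. Thus both $y$ and $d$ lie in $[I/3,2I/3]$.

The function $I$ can decrease only where $\Pi>q^2$, which is equivalent to $q<2y-d$. At such a point,
\be
1=y^2+qd<y^2+2yd-d^2=I^2-2d^2\leq\frac79I^2\,.
\ee
At the center, $I=1+2\rho/(\rho+3P)\geq3/2$. Hence $I\geq3/\sqrt7$ everywhere. It follows that $y^2+3yd=y(3I-2y)\geq7I^2/9\geq1$. Comparing with $y^2+qd=1$, we obtain $q\leq3y$, that is, $y\geq W/4$. For $\cosh1\leq W<3$ this yields
\be
\Phi(y,W)\geq\Phi(W/4,W)=-\frac4W-\frac W2>-3.37\,.
\ee
By Eq.~(\ref{lam}) we have $1+\lambda\Phi>0$, which proves Eq.~(\ref{GRlemma}).

\subsection{Core}

We return to the scalarized star and fix $0<\rho_1<\rho_*$. Let a bar denote the GR star with the EOS $\bar\rho=\bar P+\rho_1$ and central pressure $\bar P_c$, continued by its vacuum exterior. We will choose $\bar P_c$ so that $\bar W(r_0)=W(r_0)$. Define
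\be
u(r)=\frac{W-\bar W}{r^2}
=\frac{8\pi(P-\bar P)+(q^2-\bar q^2)/r^2}{W+\bar W}\,.
\ee
This function is jointly continuous in $r\in[0,r_0]$ and $\bar P_c>0$, with $u(0)=4\pi[P(0)-\bar P_c]$.

As $\bar P_c\to0$, the reference star shrinks to a point at bounded density, so $\bar P$ and $\bar q/r$ tend to 0 uniformly. Since $8\pi P+q^2/r^2$ has a positive minimum on $[0,r_0]$, we then have $u>0$. For $\bar P_c>P(0)$ we have $u(0)<0$. We can therefore choose $\bar P_c$ such that the minimum of $u$ on $[0,r_0]$ is zero.

For this choice, $m>\bar m$ on $(0,r_0]$. To see this, note from Eq.~(\ref{core}) that
\be
\rho-\bar\rho\geq(P-\bar P)+(\rho_*-\rho_1)\,.
\ee
Thus $m-\bar m$ is strictly increasing near any point where $P\geq\bar P$. The center is such a point, so $m>\bar m$ for small $r$. At a first positive zero of $m-\bar m$ we would have $y=\bar y$ and $W\geq\bar W$, and hence $P\geq\bar P$. The difference $m-\bar m$ would be increasing there, which is impossible.

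We thus have $y<\bar y$, and Eq.~(\ref{Phi}) gives
\be
r^3u'\leq(W-\bar W)\left(2-\frac{W+\bar W}{y}\right)
+\Phi(y,\bar W)-\Phi(\bar y,\bar W)<0\,.
\ee
The minimum of $u$ is therefore at $r_0$, so $W(r_0)=\bar W(r_0)$. By Eq.~(\ref{GRlemma}),
\be
\cM(r_0)=\bar\cM(r_0)\leq\bar M\leq\frac{\kappa}{\sqrt{\rho_1}}\,.
\ee
Letting $\rho_1\to\rho_*$, we obtain $\cM(r_0)\leq M_*$. Together with Eq.~(\ref{crust}), this proves Eq.~(\ref{main}).

\subsection{Light crusts and examples}

The crust factor can be improved when little mass lies outside the core. Suppose that $M_*r_s/r_0^2\leq\psi(1)\simeq0.432$. Since $\psi$ is increasing and $\cM/r\leq M_*r/r_0^2$ in the crust, we have $s\leq1$ there. Put $z={\rm e}^{-s}$, so that $\cM-m=r(y^2-z^2)/2\geq rz(y-z)$. Equation (\ref{Phiz}) and the concavity of $\Phi$ give
\be
r\cM'\leq\cM\lambda\,\Phi_{,y}(z,W)\,(y-z)
\leq\left(4+{\rm e}^s\sinh s\right)(\cM-m)\leq8\,(\cM-m_0)\,,
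\ee
where $m_0=m(r_0)$. Integrating from $r_0$ to $r_s$ and rearranging, we find
\be
M\leq M_*+\left[1-\left(\frac{r_0}{r_s}\right)^8\right](M-m_0)\,.
\label{refined}
\ee
If, for example, $r_s/r_0=1.03$ and $1\,\%$ of the mass lies outside the core, the correction is about $0.2\,\%$.

Minimizing $A^4\varepsilon_0+2V$ over all field values gives a limit that requires no knowledge of the profile. If $A\geq A_{\min}$, then
\be
M_*\leq\frac{1}{A_{\min}^2}\frac{\kappa}{\sqrt{\varepsilon_0}}\,.
\label{Amin}
\ee
In Models I and II, $A_{\min}^{-2}={\rm e}^{2\Delta}$.

The limit can remain finite even if $A$ has no positive minimum. In the massive Damour--Esposito-Far\`ese model, $A={\rm e}^{2\pi\beta\phi^2}$ with $\beta<0$ and $V=m_\phi^2\phi^2/2$. With $\varepsilon_1=m_\phi^2/(8\pi|\beta|)$, we find $\rho_*\geq\varepsilon_1[1+\ln(\varepsilon_0/\varepsilon_1)]$ for $\varepsilon_1<\varepsilon_0$, and $\rho_*\geq\varepsilon_0$ otherwise. In $R+aR^2$ gravity with $a>0$, the potential is $V=(1-A^2)^2/(64\pi a)$, and $M_*\leq\kappa\,(1/\varepsilon_0+32\pi a)^{1/2}$.

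\section{Neutron star solutions}
\label{nssec}

We now construct stars in Models I and II. The method is the overshoot/undershoot argument of Coleman \cite{Coleman}. Here the fluid and the metric respond to the field, and we control them by means of the total pressure $P$ and the estimates of Sec.~\ref{boundsec}.

\subsection{Boundary conditions}

We parametrize the EOS by the enthalpy $h=\int_0^p\rd p/(\varepsilon+p)$ and set $\varepsilon=p=0$ for $h\leq0$. We assume that $\varepsilon(h)$ is nondecreasing and locally Lipschitz, that $p\leq\varepsilon$, and that $\varepsilon\geq kh^3$ for small $h>0$. Here and below, $k$ and $k_i$ denote positive constants. The conditions at low density hold for polytropes with adiabatic index between $4/3$ and 2. Integrating $\rd p/\rd h=\varepsilon+p$, we also have
\be
p\leq({\rm e}^h-1)\,\varepsilon\,.
\label{lowp}
\ee

At the center we impose $m=\nu=\theta'=0$, $h=h_c$, and $\theta=\theta_c\in(0,\pi)$. The fluid equation is solved by
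\be
h=H-\sigma(\theta)\,,\qquad
\sigma=\ln\frac{A}{A_0}\,,\qquad
H=h_c+\sigma(\theta_c)-\nu\,.
\ee
In terms of $U(\theta,H)=V-A^4p(H-\sigma)$, we have $P=K-U$ and
\be
\frac{f^2y}{r^2{\rm e}^\nu}\left(r^2{\rm e}^\nu y\theta'\right)'
=U_{,\theta}=V_{,\theta}+\sigma_{,\theta}A^4\tau\,.
\label{theta}
\ee
The usual contraction argument for the integrated equations gives a unique local solution, which depends continuously on $\theta_c$. We fix $h_c>0$ and vary $\theta_c$. In Model I, we assume throughout that $\tau>0$ for $0<h\leq h_c$.

\subsection{Existence of the scalar-field profile}

As long as $P\geq0$ and $0\leq\theta\leq\pi$, we have $y>{\rm e}^{-2}$, $h\leq h_c+\Delta$, and $K\leq P(0)+\max V$. The solution therefore cannot end at a finite radius in this region. It can reach the boundary of the region in three ways.

First, $P$ may vanish with $\theta<\pi$. Then $\rho+P\geq V>0$, and $P$ becomes negative by Eq.~(\ref{Pmono}). Second, $\theta$ may vanish. It then changes sign, since $\theta\equiv0$ solves Eq.~(\ref{theta}). We call both cases an undershoot, and we include $P(0)<0$ in this class.

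Third, $\theta$ may reach $\pi$. Near such a point $h<h_c$, and $-U_{,\theta}\leq k(\pi-\theta)$. This follows from $\tau\geq0$ in Model I and from $\sigma_{,\theta}(\pi)=0$ in Model II. If $\theta'$ vanished there, integrating Eq.~(\ref{theta}) twice inward and using Gronwall's inequality would give $\theta=\pi$ at smaller radii. Hence $\theta'>0$ and $P\geq K>0$ at the crossing. We call this an overshoot.

The undershoots and the overshoots form disjoint open sets of $\theta_c$. The solution $\theta\equiv0$ has $m\geq4\pi Br^3/3$, so by Eq.~(\ref{apriori}) its pressure $P$ becomes negative at a finite radius. By continuity, all small $\theta_c$ undershoot. Let $(0,\theta_*)$ be the largest interval of undershoots. If an overshoot exists, then $\theta_*<\pi$ and $\theta_*$ belongs to neither set. The solution with $\theta_c=\theta_*$ then satisfies
\be
P>0\,,\qquad 0<\theta<\pi\qquad\text{for all } r\,.
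\ee

We show that this solution is a star. If $\nu$ were unbounded, the fluid would end at a finite radius. Beyond it, Eq.~(\ref{Jmono}) would bound $rq\leq{\rm e}^2\cJ$, so that $\nu'=q/(ry)={\cal O}(r^{-2})$. This is a contradiction. Hence $\nu(\infty)$ is finite, and
\be
4\pi\int_0^\infty\rho\,r\,\rd r=\int_0^\infty\frac{m}{r^2}\,\rd r\leq\nu(\infty)\,.
\label{int}
\ee
Since $\rho\geq K+V\geq\sqrt{2V}\,yf|\theta'|$, the strictly increasing function $\int_0^\theta\sqrt V\,\rd\theta$ converges as $r\to\infty$. So does $\theta$, and therefore $h$. Equation (\ref{int}) requires $\theta(\infty)=\pi$ and $h(\infty)\leq0$.

Suppose that $h(\infty)=0$. Then $h=\nu(\infty)-\nu-\ln A\geq m/r$, and the EOS gives $m'\geq km^3/r$ at large $r$. This would drive $m^{-2}$ to negative values. Hence $h(\infty)<0$ and $r_s$ is finite. The mass is finite as well, because $m\leq rq\leq{\rm e}^2\cJ(r_s)$ outside the star.

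In Model I, the solution with $\theta_c=\pi$ behaves as $\theta\simeq\pi+\sigma_{,\theta}(\pi)\tau(h_c)r^2/(6f^2)$ and has $P(0)>0$. Values of $\theta_c$ slightly below $\pi$ therefore overshoot. We conclude that {\it Model I has a scalarized star with $0<\theta<\pi$ for all $\beta,m_\phi,f_B>0$ and every central density up to which $\varepsilon>3p$}.

\subsection{Complete symmetry restoration}
\label{limitsec}

We next take $f\to0$ at fixed $\Delta$, $B$, and $C$. Define $h_B$ by $A_0^4p(h_B)=B$, and assume $h_B<\min(\Delta,h_c)$. The solution $\theta\equiv0$, cut off where $P=0$, is a GR star with the bag-type EOS
\be
\hat\rho=A_0^4\,\varepsilon(\hat H)+B\,,\qquad
\hat P=A_0^4\,p(\hat H)-B\,,\qquad \hat H(0)=h_c\,.
\label{bag}
\ee
We denote its radius and mass by $r_B$ and $M_B$. An EOS of this type was obtained in Ref.~\cite{Balkin} by dropping the gradient terms. We prove that it describes a limit of exact solutions under the two conditions
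\begin{align}
V_{,\theta\theta}(0)+\sigma_{,\theta\theta}(0)A_0^4\,\tau(H)&>0
\qquad{\rm for}\quad h_B\leq H\leq h_c\,,\label{con1}\\
U(\theta,h_B)&>0\qquad{\rm for}\quad 0<\theta<\pi\,.\label{con2}
\end{align}
More precisely, {\it in either model the star with $\theta_c=\theta_*$ exists for all sufficiently small $f$, and}
\be
M\to M_B\,,\qquad r_s\to r_B\,,\qquad
\theta(r)\to0\quad(r<r_B)\qquad{\rm as}\quad f\to0\,.
\label{limit}
\ee

By Eq.~(\ref{con1}), there is a $\delta_0>0$ such that $k_1\theta\leq U_{,\theta}\leq k_2\theta$ for $0\leq\theta\leq\delta_0$ and $H$ in a neighborhood of $[h_B,h_c]$. Choose $\theta_1\in(\delta_0,\pi)$ with $\sigma(\theta_1)>h_B$. For $H$ in a small open interval around $h_B$, we have
\be
H<\sigma(\theta_1)\,,\qquad U(\theta,H)\geq0\quad{\rm for}\quad\delta_0\leq\theta\leq\pi\,.
\label{near}
\ee
The second inequality follows from Eq.~(\ref{con2}) and compactness for $\theta\leq\theta_1$, and from the absence of fluid for $\theta\geq\theta_1$. We fix $r_1<r_B$ so close to $r_B$ that $\hat H(r_1)$ lies in this interval. We then take a small $\delta<\delta_0$.

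Consider first the interior. As long as $r\leq r_1$, $\theta\leq\delta$, $P>0$, and $H$ stays in the above neighborhood, Eq.~(\ref{theta}) gives $\theta'>0$ and $K'\leq U_{,\theta}\theta'$. Hence $K\leq k_2\delta^2/2$. The equations for $m$ and $H$, and the value $H(0)$, then differ from those of the star (\ref{bag}) by ${\cal O}(\delta^2)$, uniformly in $f$. Gronwall's inequality yields
\be
r^{-3}|m-\hat m|+|H-\hat H|+|P-\hat P|\leq k_3\delta^2\,,
\label{close}
\ee
with $k_3$ independent of $f$. Since $\hat P\geq\hat P(r_1)>0$, the conditions on $P$ and $H$ cannot fail for small $\delta$. Equation (\ref{close}) thus holds whenever $\theta\leq\delta$ up to the radius considered.

Suppose next that $\theta$ first reaches $\delta$ exactly at $r_1$. In the coordinate $\xi=(r-r_1)/f$, the equations are regular at $f=0$. In that limit $m$ and $H$ are constant, and
\be
y^2\theta_{,\xi\xi}=U_{,\theta}\,,\qquad K-U=P(r_1)>0\,.
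\ee
The field starts with $\theta_{,\xi}\geq0$ and accelerates until it reaches $\delta_0$. After that, $K\geq P(r_1)$ by Eq.~(\ref{near}), so it crosses $\pi$ with positive slope at a finite $\xi$. The data at $r_1$ lie in a compact set, independent of $f$, on which $P\geq\hat P(r_1)/2$. By continuous dependence, the exact solution overshoots for all $f$ below some $f_0(r_1,\delta)>0$.

Fix such an $f$. Small values of $\theta_c$ give $\theta<\delta$ on $[0,r_1]$. Let $(0,\theta_\dagger)$ be the largest interval with this property. Since $\theta$ increases with $r$, the solution with $\theta_c=\theta_\dagger$ has $\theta(r_1)=\delta$, and so it overshoots. Hence $\theta_*<\theta_\dagger$. The star therefore exists, and it obeys $\theta<\delta$ and Eq.~(\ref{close}) on $[0,r_1]$.

It remains to control the region $r>r_1$. Let $r_2$ be the first radius at which $\theta=\theta_1$. For $\theta\geq\theta_1$ there is no fluid and $K=P+V>0$, so the field cannot turn back. Thus $r_1<r_s\leq r_2$. On $[r_1,r_2]$ we have $\rho+P\geq V_1$, where $V_1>0$ is the minimum of $V$ on $[0,\theta_1]$. Equations (\ref{TOV}) give $-P'\geq V_1m(r_1)/r^2$. Together with Eq.~(\ref{crust}), this leads to
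\be
\frac1{r_1}-\frac1{r_s}\leq\frac{P(r_1)}{V_1m(r_1)}\,,\qquad
m(r_1)\leq M\leq\left(\frac{r_s}{r_1}\right)^2\cM(r_1)\,.
\ee
The star (\ref{bag}) satisfies the hypotheses of Sec.~\ref{refsec}, so $\hat\cM(r_1)\leq M_B$. We now take $f\to0$, then $\delta\to0$, and finally $r_1\to r_B$. In this limit $P(r_1)\to0$ and $m(r_1)\to M_B$, which proves Eq.~(\ref{limit}).

\subsection{Modification of the NS mass}

We first check the conditions (\ref{con1}) and (\ref{con2}). Both potentials satisfy $V\geq B(1-n\sigma/\Delta)$, with $n=3$ in Model I and $n=1$ in Model II. Let $B$ be so small that
\be
{\rm e}^{h_B}-1<\frac{\Delta}{2n+3\Delta}\,.
\label{smallB}
\ee
For $0<\sigma<h_B$ we then have $n\sigma/\Delta<1/2$, and hence $V\geq B{\rm e}^{-2n\sigma/\Delta}$. On the other hand, Eq.~(\ref{lowp}) gives
\be
\frac{\rd}{\rd\sigma}\ln\left[A^4p(h_B-\sigma)\right]
=3-\frac{\varepsilon}{p}<-\frac{2n}{\Delta}\,,
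\ee
so $A^4p<V$. For $\sigma\geq h_B$ there is no fluid. Thus Eq.~(\ref{con2}) holds.

Equation (\ref{con1}) holds if $\Delta\,\tau(H)>np(h_B)$ on $[h_B,h_c]$. If $\tau>0$ on $(0,h_c]$, this is true for small $B$, because $\tau/p\to\infty$ as $h\to0$. In Model II, Eq.~(\ref{con1}) also holds for either sign of $\tau$ once $C$ is large enough.

As $B\to0$, the EOS (\ref{bag}) becomes the original one multiplied by $A_0^4$. Such a rescaling multiplies all masses and lengths by $A_0^{-2}$. Since $\hat H$ has a nonzero slope at the surface, $M_B$ is continuous in $B$, and
\be
\lim_{B\to0}\,\lim_{f\to0}M={\rm e}^{2\Delta}M_{\rm GR}(h_c)\,.
\label{gain}
\ee
Here $M_{\rm GR}$ is the GR mass for the same EOS, central density, and measured Newton constant.

We can now show that Eq.~(\ref{main}) is sharp. In Model II, choose $h_B$ obeying Eq.~(\ref{smallB}) and take the causal EOS
\be
\varepsilon=p+\varepsilon_0\min\left(1,\frac{2h}{h_B}\right)\qquad(h\geq0)\,,
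\ee
with $B=A_0^4p(h_B)$. The star (\ref{bag}) then has $\hat\rho=\hat P+\rho_B$, where $\rho_B=A_0^4\varepsilon_0+2B$. We can choose $h_c$ so that $M_B$ is as close to $\kappa/\sqrt{\rho_B}$ as we wish, and then choose $C$ to satisfy Eq.~(\ref{con1}). Taking $r_0=r_1$ in the limits of Sec.~\ref{limitsec}, we have $r_s/r_0\to1$, $\rho_*\to\rho_B$, and $M\to M_B$. Hence {\it the ratio of the two sides of Eq.~(\ref{main}) comes arbitrarily close to 1}. Since $\rho_B\to A_0^4\varepsilon_0$ as $h_B\to0$, the factor $A_{\min}^{-2}$ in Eq.~(\ref{Amin}) is also optimal, for every $0<A_{\min}<1$.

Small $B$ is compatible with the weak-field results of Sec.~\ref{weaksec}. As an estimate, take Model II with $C=0$, $\Delta=0.1$, and $B=10^{10}~{\rm g/cm}^3$. The threshold $B/\Delta=10^{11}~{\rm g/cm}^3$ lies above the densities of white dwarfs. At the same time, $B$ is only about $10^{-4}$ of a typical central pressure of NSs, and $h_B$ is of order $10^{-2}$. For small $f$ and $\varepsilon>3p$, the gain in mass is then close to ${\rm e}^{2\Delta}-1=22\,\%$.

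Model I cannot give such a gain within the laboratory bound. Assume $\Delta\leq\pi^2/16$, which covers the cases $\beta\geq0.1$ studied in Ref.~\cite{MT}. Then $V_{,\theta}/V=8\Delta\theta/\pi^2-\tan(\theta/2)\leq0$. For any star with $0\leq\theta\leq\pi$, the source in Eq.~(\ref{scalar}) is at most $\alpha_v\rho$. Since ${\rm e}^\nu/y$ is nondecreasing, integration gives
\be
\phi'\leq\frac{\alpha_v\,m}{4\pi r^2y^2}\leq\frac{\alpha_v}{4\pi}\,\nu'\,,
\qquad\text{and hence}\qquad
(\ln A)'\leq\alpha_{\rm f}\,\nu'\,.
\ee
The inward scalar force on the fluid thus never exceeds $\alpha_{\rm f}$ times the gravitational one, however compact the star is. With $1+z_c={\rm e}^{\nu(\infty)-\nu(0)}$, a further integration gives $A\geq(1+z_c)^{-\alpha_{\rm f}}$. Therefore
\be
M_*\leq(1+z_c)^{2\alpha_{\rm f}}\frac{\kappa}{\sqrt{\varepsilon_0}}\,.
\ee
For $\alpha_{\rm f}<10^{-3}$ and central redshifts $z_c\leq10$, this exceeds the GR value by less than $0.5\,\%$.

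\section{Conclusions}
\label{consec}

We derived the causal mass limit (\ref{main}) for static spherical stars in scalar-tensor theories with $V\geq0$. The scalar field enters only through the replacement of $\varepsilon_0$ by the minimum of $A^4\varepsilon_0+2V$ in the core. Its anisotropic stress and its energy outside the star do not change the constant $\kappa$. For thin crusts, the limit can therefore exceed that of GR by at most the factor $A_{\min}^{-2}$.

In Sec.~\ref{nssec}, we proved the existence of the stars found numerically in Ref.~\cite{MT}, for all model parameters and a general class of EOSs with $\varepsilon>3p$. We also proved that the bag description is a limit of exact solutions, and that these solutions saturate Eq.~(\ref{main}). With the original coupling, laboratory tests keep the rise of the mass limit below the percent level. With a periodic coupling, the same mechanism gives a factor arbitrarily close to ${\rm e}^{2\Delta}$, for any $\Delta>0$, while GR solutions remain exact.

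Several questions remain open. The bounds (\ref{main}) and (\ref{refined}) involve the thickness of the crust, and we do not claim that they are optimal when it is finite. The existence proof for Model II gives no explicit threshold on $f$, and we have not studied the stability of the solutions. For $C=0$, Model II has the same signs of the mass squared and of the coupling at $\theta=0$ as those used in the cosmological scenario of Ref.~\cite{MT}. Its relic abundance, its domain walls, and the lifetime of ordinary matter against conversion to the restored phase \cite{Balkin} require a separate analysis.

\end{document}
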